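\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hardy-Littlewood-Sobolev estimates with complex coefficients]{On Hardy-Littlewood-Sobolev estimates for degenerate operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate elliptic operators, fractional powers, reverse H\"older inequalities, Muckenhoupt weights, weighted Lorentz spaces.}

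\begin{document}

\begin{abstract}
We find the optimal reverse H\"older exponent for Hardy-Littlewood-Sobolev estimates for $A_2$-degenerate elliptic operators with complex coefficients. Auscher and Baadi proved these estimates for real coefficients under the condition $RH_{q/p}$, and suggested that they persist for complex coefficients when $p$ and $q$ lie in the boundedness range of the semigroup. We show that this is true if and only if $(n-2)q\le n\min(p,2)$. For each fixed operator, we also characterize the weights for which its fractional integrals are bounded from weighted $L^p$ to weighted $L^q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\omega\in A_2(\R^n)$ and let $A$ be a bounded, uniformly elliptic matrix with complex measurable entries. The operator $L=-\omega^{-1}\operatorname{div}(\omega A\nabla)$ is maximal accretive on $L^2_\omega$. For real $A$, its regularity theory goes back to \cite{FKS}. For complex $A$, solutions may be unbounded, and the $L^p$ theory of \cite{CMR} is governed by two numbers $p_-(L)<2<p_+(L)$. They are the endpoints of the interval of those $p\in(1,\infty)$ for which $(e^{-tL})_{t>0}$ is uniformly bounded on $L^p_\omega$. One always has $p_+(L)\ge\frac{2n}{n-1}$.

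Given $1\le p<q<\infty$ and $\alpha=\frac n2(\frac1p-\frac1q)$, we study the inequality
\begin{equation}\label{HLS}
\|\omega^{1/p}f\|_{q}\le C\|L^\alpha f\|_{L^p_\omega},\qquad f\in D(L^\alpha).
\end{equation}
Auscher and Baadi \cite{AB} proved it for the degenerate Laplacian, and more generally for real $A$, when $\omega\in RH_{q/p}$. If $p=1$, the norm on the left is that of $L^{q,\infty}$. Their proof needs Gaussian bounds. For complex $A$ they obtained some cases with $\alpha\le\frac12$, and they suggested in \cite[Section 5]{AB} that the result should extend to $p_-(L)<p<q<p_+(L)$.

It turns out that a stronger assumption on $\omega$ is needed in general, and we compute it exactly. For $r\in[\frac{2n}{n-1},\infty]$ with $r>p$, set
\begin{equation}\label{dstar}
d_*=\sup\Big\{d\in(0,2n):\ \frac dp-2\alpha<\min\Big(\frac dr,\Big(\frac d2-1\Big)_+\Big)\Big\},\qquad s_*=\frac{n}{n-d_*},
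\end{equation}
with $s_*=\infty$ if $d_*\ge n$. Every $d<2\alpha p$ is in this set, and every $d$ in it satisfies $d(\frac1p-\frac1r)<2\alpha$. Hence
\[
s_*\ge\frac qp,\qquad\text{and}\qquad s_*\le\frac{1/p-1/r}{1/q-1/r}<\infty\quad\text{if }q<r.
\]
We say that $L^*$ has the \emph{local boundedness property} if $\|v\|_{L^\infty(Q)}^2\le C\fint_{3Q}|v|^2\dd\omega$ for all cubes $Q$ and all solutions of $L^*v=0$ in $3Q$.

\begin{thm}\label{thm:main}
Let $n\ge1$, $1\le p<q<\infty$, and let $r\in[\frac{2n}{n-1},\infty]$ with $r>p$.
\begin{enumerate}[(1)]
\item Assume that $s_*<\infty$, $\omega\in A_2\cap RH_{s_*}$ and $p_+(L)\ge r$. If $p>p_-(L)$, then \eqref{HLS} holds. If $p=1$ and $L^*$ has the local boundedness property, then \eqref{HLS} holds with the $L^{q,\infty}$ norm on the left.
\item Let $1<s<s_*$. There are $\omega\in A_2\cap RH_s$ and $L$ such that $p_-(L)=1$, $p_+(L)\ge r$, $L^*$ has the local boundedness property, and some $f\in D(L^\alpha)$ satisfies
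\[
L^\alpha f\in L^p_\omega\qquad\text{and}\qquad \omega^{1/p}f\notin L^{q,\infty}.
\]
\end{enumerate}
\end{thm}

For real $A$ one can take $r=\infty$. Then $s_*=q/p$, and (1) gives both inequalities of \cite[Theorem 1.1]{AB}. For finite $r$ the exponent can jump. For instance, if $p=2$ and $q<r$, then $s_*=q/2$ when $\alpha\le\frac12$, while $s_*=\frac{1/2-1/r}{1/q-1/r}$ when $\alpha>\frac12$. The question of Auscher and Baadi has the following answer.

\begin{cor}\label{cor:question}
Let $1<p<q<\infty$. Inequality \eqref{HLS} holds for every $\omega\in A_2\cap RH_{q/p}$ and every $L$ with $p_-(L)<p<q<p_+(L)$ if and only if
\[
(n-2)\,q\le n\min(p,2).
\]
\end{cor}

Thus the suggested statement is true for $n\le2$ and false for every $n\ge3$.

Theorem \ref{thm:main} is optimal over the class of all operators. One can also say exactly what happens for a single operator, and with any weight in place of $\omega^{1/p}$. Let $1\le p\le q<\infty$ and let $W:\R^n\to(0,\infty)$ be measurable. We write $W\in A_{p,q}(L)$ if
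\begin{equation}\label{Apq}
\Big(\fint_Q|Wu|^q\dd x\Big)^{\frac1q}\Big(\fint_Q\Big|\frac{\omega}{W}\,v\Big|^{p'}\dd x\Big)^{\frac1{p'}}
\le C\Big(\fint_{3Q}|u|^2\omega\dd x\Big)^{\frac12}\Big(\fint_{3Q}|v|^2\omega\dd x\Big)^{\frac12}
\end{equation}
for all cubes $Q$ and all solutions of $Lu=0$ and $L^*v=0$ in $3Q$. The truncations of $L^{-\alpha}$ are denoted by $T_{\delta,R}=\frac1{\Gamma(\alpha)}\int_\delta^Rt^{\alpha-1}e^{-tL}\dd t$.

\begin{thm}\label{thm:char}
Let $\omega\in A_2$, $1\le p<q<\infty$, and let $W:\R^n\to(0,\infty)$ be measurable. Consider the following assertions.
\begin{enumerate}[(a)]
\item $W\in A_{p,q}(L)$.
\item $\|We^{-tL}f\|_q\le Ct^{-\alpha}\|Wf\|_p$ for all $t>0$ and $f\in L^2_\omega$.
\item $\|WT_{\delta,R}f\|_q\le C\|Wf\|_p$ for all $0<\delta<R<\infty$ and $f\in L^2_\omega$.
\item $\|Wf\|_q\le C\|WL^\alpha f\|_p$ for all $f\in D(L^\alpha)$.
\end{enumerate}
If $p>1$, then (a), (b) and (c) are equivalent and imply (d). If $p=1$, then (a) and (b) are equivalent and imply (c) and (d) with $L^{q,\infty}$ in place of $L^q$.

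Moreover, if $p>1$ and $W=\omega^{1/p}$, then (a) holds if and only if $p_-(L)<p<p_+(L)$ and (d) holds.
\end{thm}

No kernel estimate is used. We pass from solutions to the semigroup by comparing a function with solutions at all dyadic scales. For the converse we first show that $\log W\in BMO$, and then run a continuity argument that starts from the $L^2_\omega$ theory. The idea of characterizing operator bounds by reverse H\"older inequalities for local solutions is due to Shen \cite{Sh05,Sh20}, who applied it to gradient estimates. Lorentz space refinements are given in Section \ref{sec:lorentz}, and other related work is discussed in Section \ref{sec:comparison}.

\subsubsection*{\textbf{Notation}}
\begin{enumerate}[label=$\blacklozenge$]
\item Cubes are open, with sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $\cD_j(Q)$ is the family of its $2^{jn}$ dyadic subcubes of generation $j$.
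\item The norms $\|\cdot\|_q$ and the spaces $L^{q,\rho}$ refer to Lebesgue measure. We write $\mathrm{d}\omega=\omega\dd x$, and $\|\cdot\|_{2,\omega}$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_\omega$.
\item The sign $\fint$ denotes the average for the measure that follows it. Infinite exponents are interpreted as usual.
\item Constants may depend on $n$, $L$, the weights and the exponents, but never on cubes, times or functions.
\end{enumerate}

\section{Preliminaries and basic assumptions}

\subsection{Weights}
The facts in this subsection are in \cite{GR}. Throughout, $\omega\in A_2$, that is, $\sup_Q\fint_Q\omega\dd x\fint_Q\omega^{-1}\dd x<\infty$. There are $C,\varepsilon_0>0$ such that
\begin{equation}\label{Ainfty}
C^{-1}\Big(\frac{|E|}{|Q|}\Big)^2\le\frac{\omega(E)}{\omega(Q)}\le C\Big(\frac{|E|}{|Q|}\Big)^{\varepsilon_0},\qquad E\subset Q.
\end{equation}
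In particular $\omega$ is doubling. We write $\omega\in RH_s$ if $(\fint_Q\omega^s\dd x)^{1/s}\le C\fint_Q\omega\dd x$ for all $Q$. The set of $s\in(1,\infty)$ for which this holds is a nonempty open interval with left endpoint $1$. The weight $|x|^{d-n}$ is in $A_2\cap RH_s$ when $n/s'<d<2n$.

Let $\cW$ be the set of positive functions $W$ with $[W]:=\|\log W\|_{BMO}<\infty$, and put $W_Q=\exp\fint_Q\log W\dd x$. Then $(VW)_Q=V_QW_Q$, $\omega\in\cW$ and $\omega_Q\approx\omega(Q)/|Q|$. For cubes $P\subset Q$,
\begin{equation}\label{BMO}
\Big|\log\frac{W_P}{W_Q}\Big|\le C(n)[W]\Big(1+\log\frac{\ell(Q)}{\ell(P)}\Big).
\end{equation}
So, for two cubes $P,P'$ of side $\ell$, both $W_P/W_{P'}$ and $\omega(P)/\omega(P')$ are bounded by a fixed power of $2+\operatorname{dist}(P,P')/\ell$. We use this freely.

\subsection{Local norms}
For $W\in\cW$ and $0<q\le\infty$, set
\[
\|f\|_{q,Q}=\Big(\fint_Q|f|^q\dd x\Big)^{\frac1q},\qquad
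\|f\|_{W,q,Q}=\frac{\|Wf\|_{q,Q}}{W_Q},\qquad
N_Q(f)=\Big(\fint_Q|f|^2\dd\omega\Big)^{\frac12}.
\]
By the John-Nirenberg inequality, $\fint_Q(V/V_Q)^\delta\dd x\le2$ when $\delta[V]\le c(n)$. H\"older's inequality then gives, for $q<q_1$,
\begin{equation}\label{JN}
\|f\|_{VW,q,Q}\le2^{1/q}\|f\|_{W,q_1,Q}\qquad\text{if }[V]\le c(n)\Big(\frac1q-\frac1{q_1}\Big).
\end{equation}
If $g$ is constant on each cube of $\cD_j(Q)$, then for any two exponents $q,q_1$,
\begin{equation}\label{step}
\|g\|_{q,Q}\le2^{jn(1/q_1-1/q)_+}\|g\|_{q_1,Q}.
\end{equation}

The next statement combines Gehring's lemma with the standard lowering of the exponent on the right. See \cite[Chapter 3]{BB} and \cite[Chapter 3]{HKM}.

\begin{lem}\label{lem:gehring}
Let $\mu$ be $\mathrm{d}x$ or $\mathrm{d}\omega$, let $0<a<b<\infty$ and $\Lambda>1$, and let $\Omega$ be open. Suppose that $0\le F\in L^b_{\rm loc}(\Omega,\mu)$ satisfies $(\fint_PF^b\dd\mu)^{1/b}\le C_0(\fint_{\Lambda P}F^a\dd\mu)^{1/a}$ whenever $\Lambda P\Subset\Omega$. Then there is $b_1>b$ such that, for every $\delta>0$,
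\[
\Big(\fint_PF^{b_1}\dd\mu\Big)^{1/b_1}\le C_\delta\Big(\fint_{2P}F^\delta\dd\mu\Big)^{1/\delta}\qquad\text{whenever }2P\Subset\Omega .
\]
The numbers $b_1$ and $C_\delta$ depend on $F$ and $\Omega$ only through $C_0$.
\end{lem}

\subsection{The operator and its solutions}
Let $H^1_\omega$ be the space of $f\in L^2_\omega$ with $\nabla f\in L^2_\omega$, and let $H^1_{0,\omega}(Q)$ be the closure of $C_c^\infty(Q)$ in it. Since $\omega\in A_{2-\varepsilon}$ for small $\varepsilon$, it follows from \cite{FKS} that there are $1<m_0<2<m_1$ with
\begin{equation}\label{poincare}
\Big(\fint_Q\Big|f-\fint_Qf\dd\omega\Big|^{m_1}\dd\omega\Big)^{1/m_1}\le C\ell(Q)\Big(\fint_Q|\nabla f|^{m_0}\dd\omega\Big)^{1/m_0}.
\end{equation}
The mean may be omitted if $f\in H^1_{0,\omega}(Q)$.

We assume that $A\in L^\infty$ and $\Re(A\xi\cdot\bar\xi)\ge\nu|\xi|^2$ for some $\nu>0$ and all $\xi\in\mathbb C^n$. The operator $L$ is associated with the form $\fa(f,g)=\int A\nabla f\cdot\overline{\nabla g}\dd\omega$ on $H^1_\omega$. It is injective, $-L$ generates an analytic contraction semigroup, and $L^*$ is the operator with matrix $A^*$. By the functional calculus \cite{Ha}, $T_{\delta,R}L^\alpha f\to f$ in $L^2_\omega$ as $\delta\to0$ and $R\to\infty$, for $f\in D(L^\alpha)$. Also, for an integer $k>\alpha$,
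\begin{equation}\label{power}
L^\alpha f=\frac1{\Gamma(k-\alpha)}\int_0^\infty\tau^{k-\alpha-1}L^ke^{-\tau L}f\dd\tau,\qquad f\in D(L^k).
\end{equation}
If $f$ is supported in $E$, $i\ge0$ is an integer and $g=(tL)^ie^{-tL}f$, then
\begin{equation}\label{gaffney}
\|\one_Fg\|_{2,\omega}+\sqrt t\,\|\one_F\nabla g\|_{2,\omega}\le C_ie^{-c_i\operatorname{dist}(E,F)^2/t}\|f\|_{2,\omega}.
\end{equation}
This follows by composition from the Gaffney estimates in \cite[Theorem 2.15]{CMR}, whose proof is valid in every dimension.

A \emph{solution in $Q$} is a function $u\in L^2_\omega(Q)$, locally in $H^1_\omega$, such that $\fa(u,\varphi)=0$ for all $\varphi\in H^1_\omega$ with compact support in $Q$. Constants are solutions.

\begin{lem}\label{lem:sol}
There is $m>2$ such that every solution $u$ in $3Q$ satisfies
\begin{equation}\label{meyers}
\ell(Q)\Big(\fint_Q|\nabla u|^m\dd\omega\Big)^{1/m}\le CN_{3Q}(u).
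\end{equation}
Moreover, for $W\in\cW$, with $C$ depending on $W$ only through an upper bound for $[W]$,
\begin{equation}\label{lower}
N_Q(u)\le C\|u\|_{W,1/2,3Q}.
\end{equation}
\end{lem}

\begin{proof}
Let $2P\Subset3Q$. Caccioppoli's inequality $\ell(P)N_P(\nabla u)\le CN_{2P}(u-c)$, $c\in\mathbb C$, and \eqref{poincare} give
\[
N_P(\nabla u)\le C\Big(\fint_{2P}|\nabla u|^{m_0}\dd\omega\Big)^{1/m_0},\qquad
\Big(\fint_P|u|^{m_1}\dd\omega\Big)^{1/m_1}\le CN_{2P}(u).
\]
The first inequality, Lemma \ref{lem:gehring} and Caccioppoli's inequality yield \eqref{meyers}. Choose $s>1$ with $\omega\in RH_s$. The second inequality, Lemma \ref{lem:gehring} and H\"older's inequality yield
\[
N_Q(u)\le C_\delta\Big(\fint_{3Q}|u|^\delta\dd\omega\Big)^{1/\delta}\le C_\delta'\|u\|_{\delta s',3Q}.
\]
For small $\delta$, \eqref{JN} with $V=W^{-1}$ gives \eqref{lower}.
\end{proof}

\section{Hardy-Littlewood-Sobolev estimates}

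We start with three lemmas, and then prove Theorem \ref{thm:char} and the first part of Theorem \ref{thm:main}. Lorentz spaces come next. The section ends with the counterexamples.

\subsection{Key lemmas}
For $W\in\cW$ and $1\le q\le\infty$, let $K(W,q)$ be the least $K\le\infty$ such that
\[
\|u\|_{W,q,Q}\le K\,N_{3Q}(u)\qquad\text{for all cubes $Q$ and all solutions $u$ in $3Q$.}
\]
We write $W\in\cR_q(L)$ if $W\in\cW$ and $K(W,q)<\infty$. Jensen's inequality gives $\|1\|_{W,q,Q}\ge1$, so $K(W,q)\ge1$. Cutting $2Q$ into cubes of side $\ell(Q)/2$ shows that
\begin{equation}\label{cover}
\|u\|_{W,q,2Q}\le CK(W,q)\,N_{3Q}(u).
\end{equation}
By a similar subdivision, if $\|u\|_{W,q,Q}\le K'N_{\Lambda Q}(u)$ for all $Q$ and all solutions in $\Lambda Q$, then $K(W,q)\le C_\Lambda K'$. These constants are independent of $q$, and depend on $W$ only through an upper bound for $[W]$.

\begin{lem}\label{lem:open}
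Let $1\le p\le q<\infty$.
\begin{enumerate}[(1)]
\item $W\in A_{p,q}(L)$ if and only if $W\in\cR_q(L)$ and $\omega/W\in\cR_{p'}(L^*)$.
\item If $W\in\cR_q(L)$, there is $\varepsilon>0$ such that $VW\in\cR_{q_1}(L)$ whenever $[V]\le\varepsilon$ and $1\le q_1\le q+\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $W_Q(\omega/W)_Q=\omega_Q$, the two conditions imply \eqref{Apq}. Conversely, take $u=v=1$ in \eqref{Apq}. Then $W$ and $\omega/W$ are locally integrable, hence so is $\log W$, and
$\|1\|_{W,q,Q}\|1\|_{\omega/W,p',Q}\le C$. Both factors are at least $1$, so both are bounded. Therefore
\[
\fint_Q\Big|\log\frac W{W_Q}\Big|\dd x=2\fint_Q\log^+\frac W{W_Q}\dd x\le2\|1\|_{W,q,Q}\le C,
\]
and $W\in\cW$. Now take $v=1$, and then $u=1$, in \eqref{Apq}.

(2) Let $u$ be a solution in $3Q$ and $F=W|u|$. By \eqref{lower}, $\|F\|_{q,P}\le C\|F\|_{1/2,9P}$ when $9P\subset3Q$. Lemma \ref{lem:gehring} and \eqref{cover} give $W\in\cR_{q_2}(L)$ for some $q_2>q$. We conclude by \eqref{JN}.
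\end{proof}

In particular, if $p>1$ and $W\in A_{p,q}(L)$, then $VW\in A_{\tilde p,\tilde q}(L)$ whenever $[V]$ is small and $\tilde p\le\tilde q$ are close to $p,q$.

The next lemma replaces Gaussian bounds. It uses the discretized norms
\[
S_k(f;Q)=\Big\|\sum_{P\in\cD_k(Q)}\frac{W_P}{W_Q}N_P(f)\one_P\Big\|_{q,Q}.
\]
They are subadditive in $f$. By Lebesgue differentiation and Fatou's lemma, $\|f\|_{W,q,Q}\le\liminf_kS_k(f;Q)$. We write $S_k^*(f;Q)$ for the sum of $S_k(f;Q')$ over the $3^n$ translates $Q'$ of $Q$ that tile $3Q$.

\begin{lem}\label{lem:replace}
Let $1\le q\le\infty$, $W\in\cR_q(L)$, $K=K(W,q)$ and $\ell=\ell(Q)$. For $f\in D(L)$ and $k\ge0$,
\begin{equation}\label{recursion}
S_k(f;Q)\le CK\Big(N_{3Q}(f)+\sum_{j=0}^k4^{-j}S_j^*(\ell^2Lf;Q)\Big),
\end{equation}
where $C$ is independent of $q$ and depends on $W$ only through an upper bound for $[W]$. For $f\in D(L^n)$, with $C'$ depending also on $K$,
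\begin{equation}\label{local}
\|f\|_{W,q,Q}\le\sup_kS_k(f;Q)\le C'\sum_{i=0}^nN_{(2n+1)Q}\big((\ell^2L)^if\big).
\end{equation}
\end{lem}

\begin{proof}
First, every solution $h$ in a cube $3P$ satisfies
\begin{equation}\label{discrete}
S_k(h;P)\le CKN_{3P}(h),\qquad k\ge0.
\end{equation}
For $k=0$ this follows from doubling. For $k\ge1$ and $R\in\cD_k(P)$, \eqref{lower} gives $W_RN_R(h)\le C\|Wh\|_{q,3R}$. The cubes $3R$ lie in $2P$ and have bounded overlap, so \eqref{cover} gives \eqref{discrete}.

For each cube $P$, the Lax-Milgram lemma provides $v_P\in H^1_{0,\omega}(3P)$ with $\fa(v_P,\varphi)=\langle Lf,\varphi\rangle$ for all $\varphi\in H^1_{0,\omega}(3P)$. Then $f-v_P$ is a solution in $3P$, and by \eqref{poincare},
\[
N_{3P}(v_P)\le C\ell(P)^2N_{3P}(Lf).
\]
It follows that
\begin{equation}\label{errors}
e_j:=\Big\|\sum_{P\in\cD_j(Q)}\frac{W_P}{W_Q}N_{3P}(v_P)\one_P\Big\|_{q,Q}\le C4^{-j}S_j^*(\ell^2Lf;Q).
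\end{equation}
Set $g_j=\sum_{P\in\cD_j(Q)}v_P\one_P$ and write, on $Q$,
\[
f=(f-g_0)+\sum_{j=1}^k(g_{j-1}-g_j)+g_k .
\]
Let $P\in\cD_j(Q)$ have parent $\widehat P$. On $P$ we have $g_{j-1}-g_j=v_{\widehat P}-v_P$, and this function is a solution in $3P\subset3\widehat P$. Apply \eqref{discrete} to it with index $k-j$, multiply by $W_P/W_Q$, and take the normalized $\ell^q$ norm over $P$. This gives $S_k(g_{j-1}-g_j;Q)\le CK(e_{j-1}+e_j)$. Also $S_k(f-g_0;Q)\le CK(N_{3Q}(f)+e_0)$ and $S_k(g_k;Q)\le Ce_k$. Together with \eqref{errors}, this proves \eqref{recursion}.

Now let $\Phi_i(f;Q)=\sup_k2^{-ik}S_k(f;Q)$ for $i\ge0$. Since $\sum_{j\le k}4^{-j}2^{(i+1)j}\le2\cdot2^{ik}$, \eqref{recursion} implies
\[
\Phi_i(f;Q)\le CK\Big(N_{3Q}(f)+\sum_{Q'}\Phi_{i+1}(\ell^2Lf;Q')\Big).
\]
By \eqref{Ainfty}, $N_P(g)\le C2^{nk}N_Q(g)$ for $P\in\cD_k(Q)$ and any $g$. With \eqref{discrete} for $h=1$, this gives $\Phi_n(g;Q)\le CKN_Q(g)$. So $n$ iterations starting from $i=0$ prove \eqref{local}.
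\end{proof}

\begin{lem}\label{lem:semigroup}
Let $1\le p\le q<\infty$, $W\in A_{p,q}(L)$, and let $i\ge0$ be an integer. Then
\[
\|W(tL)^ie^{-tL}f\|_q\le Ct^{-\frac n2(\frac1p-\frac1q)}\|Wf\|_p,\qquad t>0,\ f\in L^2_\omega .
\]
\end{lem}

\begin{proof}
Let $(P_j)_{j\in\mathbb Z^n}$ be a grid of cubes of side $\ell$, and let $t=\kappa\ell^2$ with $0<\kappa\le1$. For any $W\in\cR_q(L)$, $1\le q\le\infty$, \eqref{local} and \eqref{gaffney} give
\begin{equation}\label{block}
\|(tL)^ie^{-tL}(\one_{P_k}f)\|_{W,q,P_j}\le C_{\kappa}e^{-c|j-k|^2}N_{P_k}(f).
\end{equation}
Take $\kappa=1$. If $g$ is supported in $P_j$, H\"older's inequality gives
\[
|\langle e^{-tL}(\one_{P_k}f),g\rangle|\le|P_k|\,\omega_{P_k}\|f\|_{W,p,P_k}\|e^{-tL^*}g\|_{\omega/W,p',P_k}.
\]
We estimate the last factor by \eqref{block} for $\omega/W\in\cR_{p'}(L^*)$. Let $h=e^{-tL}f$. Summing over $k$, and absorbing ratios of averages into the exponentials, we obtain
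\begin{align*}
W_{P_j}N_{P_j}(h)&\le C\sum_ke^{-c|j-k|^2}\|Wf\|_{p,P_k},\\
\|W(tL)^ie^{-tL}h\|_{q,P_j}&\le C\sum_ke^{-c|j-k|^2}W_{P_k}N_{P_k}(h).
\end{align*}
These convolutions are bounded on $\ell^p(\mathbb Z^n)$, which embeds in $\ell^q(\mathbb Z^n)$. As $|P_j|=t^{n/2}$, this proves the lemma at time $2t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}\mbox{}

\medskip
\noindent\textbf{Step 1: consequences of (a).}
Lemma \ref{lem:semigroup} gives (b). For (c) we use the classical splitting of the time integral, as in \cite[Proposition 5.3]{A07} and \cite{AB}. By Lemma \ref{lem:open}, there are $p<q_0<q<q_1$ with $W\in A_{p,q_0}(L)\cap A_{p,q_1}(L)$. Let $\|Wf\|_p=1$ and $a>0$. By Lemma \ref{lem:semigroup}, the part of $WT_{\delta,R}f$ coming from $t\le a$ has $L^{q_0}$ norm at most $Ca^{\frac n2(1/q_0-1/q)}$. The part coming from $t>a$ has $L^{q_1}$ norm at most $Ca^{\frac n2(1/q_1-1/q)}$. With $a^{n/2}=\lambda^{-q}$, Chebyshev's inequality gives
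\[
|\{W|T_{\delta,R}f|>\lambda\}|\le C\lambda^{-q}.
\]
If $p>1$, the same holds for all nearby pairs $(\tilde p,\tilde q)$ with the same $\alpha$ and the same $W$. Marcinkiewicz interpolation for $WT_{\delta,R}W^{-1}$ then gives (c). Finally, replace $f$ by $L^\alpha f$ and use Fatou's lemma along a sequence for which $T_{\delta,R}L^\alpha f\to f$ almost everywhere. This gives (d), or its weak form if $p=1$.

\medskip
For the converse, let $M_t=c_\alpha t^{-\alpha}T_{t,2t}$. We choose $c_\alpha$ so that $M_t$ is the average of $e^{-\tau L}$ over $\tau\in[t,2t]$ for a probability density, which is comparable to $1/t$. Each of (b) and (c) implies
\begin{equation}\label{Mt}
\|WM_tf\|_q\le Ct^{-\alpha}\|Wf\|_p,\qquad t>0,\ f\in L^2_\omega .
\end{equation}
In Steps 2 to 4 we show, for all $1\le p<q\le\infty$, that \eqref{Mt} implies $W\in\cR_q(L)$. By duality, \eqref{Mt} also holds with $(L^*,\omega/W,q',p')$ in place of $(L,W,p,q)$. So (a) will follow from Lemma \ref{lem:open}.

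\medskip
\noindent\textbf{Step 2: $\phi=\log W$ belongs to $BMO$.}
Fix a cube $Q$ of side $\ell$. Choose $a\le b$ such that each of $\{\phi\le a\}$ and $\{\phi\ge b\}$ occupies at least $1/8$ of $Q$, while $\{a\le\phi\le b\}$ occupies at least $3/4$ of $Q$. We show that $b-a\le J^2$ for an integer $J$ independent of $Q$. This suffices by the John-Str\"omberg theorem \cite{Str}: a measurable function is in $BMO$ if, on $3/4$ of each cube, it is within a fixed distance of some constant.

Let $t=\kappa\ell^2$. The number $\kappa\in(0,1)$ will be chosen small, and $J$ large in terms of $\kappa$. Suppose that $b-a>J^2$. By the pigeonhole principle there is $\lambda\in[a,b-J]$ with
\[
\omega(2Q\cap\{\lambda<\phi\le\lambda+J\})\le\omega(2Q)/J .
\]
Let $E=\{\phi\le\lambda\}$. Take a smooth $\eta$ with $\one_Q\le\eta\le\one_{2Q}$ and $|\nabla\eta|\le C/\ell$, and put $f=\eta\one_E$ and $g=\eta-f$.

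Let $G$ be the set of points of $2Q$ where $\lambda<\phi\le\lambda+J$ or $\omega>J\omega(2Q)/|2Q|$. By \eqref{Ainfty}, $\omega(G)\le CJ^{-\varepsilon}\omega(Q)$ for some $\varepsilon>0$. Outside $G$ we have $W>e^{\lambda+J}$ wherever $g\ne0$. Also $\|Wf\|_p\le e^\lambda|2Q|^{1/p}$. Using the $L^2_\omega$ bound for $M_t$ on $G$, and \eqref{Mt} outside $G$, we get
\begin{equation}\label{small}
|\langle M_tf,g\rangle|\le C\big(J^{-\varepsilon/2}+Je^{-J}\kappa^{-\alpha}\big)\omega(Q)\le\kappa\,\omega(Q)
\end{equation}
for $J$ large.

Put $f_\tau=e^{-\tau L}f$. Since $fg=0$, we have $\langle f_\tau,g\rangle=\langle f-f_\tau,f\rangle-\langle f-f_\tau,\eta\rangle$. Moreover,
\begin{align*}
2\Re\langle f-f_\tau,f\rangle&=\|f-f_\tau\|_{2,\omega}^2+2\int_0^\tau\Re\fa(f_\sigma,f_\sigma)\dd\sigma,\\
\langle f-f_\tau,\eta\rangle&=\int_0^\tau\fa(f_\sigma,\eta)\dd\sigma .
\end{align*}
By ellipticity and Young's inequality,
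\[
\|f-f_\tau\|_{2,\omega}^2+\nu\int_0^\tau\|\nabla f_\sigma\|_{2,\omega}^2\dd\sigma\le2\Re\langle f_\tau,g\rangle+C\tau\ell^{-2}\omega(Q).
\]
Average this over $\tau\in[t,2t]$ with the density that defines $M_t$, and use \eqref{small}. We find $\tau\in[t,3t/2]$ such that $h=f_\tau$ satisfies $\|f-h\|_{2,\omega}^2+t\|\nabla h\|_{2,\omega}^2\le C\kappa\,\omega(Q)$. Thus
\[
N_Q(h-\one_E)\le C\kappa^{1/2},\qquad \ell N_Q(\nabla h)\le C .
\]

We conclude as in De Giorgi's isoperimetric lemma. Let $H=\min(1,(3\Re h-1)_+)$. Then $|H-\one_E|\le3|h-\one_E|$ and $|\nabla H|\le3|\nabla h|$. In $Q$, the gradient $\nabla H$ vanishes almost everywhere outside $\{|h-\one_E|\ge1/3\}$, a set of $\omega$-measure at most $C\kappa\,\omega(Q)$. So \eqref{poincare} and H\"older's inequality provide a constant $c$ with
\[
N_Q(\one_E-c)\le C\big(\kappa^{1/2}+\kappa^{1/m_0-1/2}\big).
\]
Both $E$ and its complement occupy at least $1/8$ of $Q$, so the left side is bounded below by \eqref{Ainfty}. This is a contradiction for small $\kappa$.

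\medskip
\noindent\textbf{Step 3: a path of weights.}
Let $V=W\omega^{-1/2}\in\cW$. For $0\le\theta\le1$, set
\[
W_\theta=\omega^{1/2}V^\theta,\qquad\frac1{p_\theta}=\frac{1-\theta}2+\frac\theta p,\qquad\frac1{q_\theta}=\frac{1-\theta}2+\frac\theta q,\qquad K_\theta=K(W_\theta,q_\theta).
\]
We write $\|\cdot\|_{(\theta),Q}$ and $S_k^\theta$ for the norms built from $(W_\theta,q_\theta)$. The Riesz-Thorin theorem with change of weights \cite{St}, applied to \eqref{Mt} and the $L^2_\omega$ bound, gives
\begin{equation}\label{Mtheta}
\|W_\theta M_tf\|_{q_\theta}\le Ct^{-\theta\alpha}\|W_\theta f\|_{p_\theta},\qquad f\in L^2_\omega .
\end{equation}
Let $\theta_*$ be the supremum of those $\theta\in[0,1]$ for which $K$ is finite on $[0,\theta]$. Clearly $K_0<\infty$, so $\theta_*>0$ by Lemma \ref{lem:open}. We shall prove that $K_\theta$ stays bounded as $\theta\uparrow\theta_*$. Then $K_{\theta_*}<\infty$ by Fatou's lemma (applied for each finite exponent if $q_{\theta_*}=\infty$). Lemma \ref{lem:open} forces $\theta_*=1$, which means that $W\in\cR_q(L)$.

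Since $p_{\theta_*}<q_{\theta_*}$, we can fix $\theta_0<\theta_*$ so close to $\theta_*$ that, for all $\theta\in[\theta_0,\theta_*)$ and all $f$, $P$, $j$,
\begin{equation}\label{compare}
\|f\|_{W_\theta,p_\theta,P}\le C\|f\|_{(\theta_0),P},\qquad S_j^\theta(f;P)\le C2^jS_j^{\theta_0}(f;P).
\end{equation}
The first inequality comes from \eqref{JN}, and the second from \eqref{BMO} and \eqref{step}. From now on $\theta\in[\theta_0,\theta_*)$, and constants may depend on $\theta_0$ but not on $\theta$. Apply \eqref{recursion} at $\theta$, then \eqref{compare}, then \eqref{local} at $\theta_0$. With $\Lambda=2n+3$ and $\ell=\ell(Q)$, we obtain
\begin{equation}\label{linear}
\|f\|_{(\theta),Q}\le CK_\theta\sum_{i=0}^{n+1}N_{\Lambda Q}\big((\ell^2L)^if\big),\qquad f\in D(L^{n+1}).
\end{equation}
The linear dependence on $K_\theta$ is what allows the absorption below.

\medskip
\noindent\textbf{Step 4: absorption.}
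Let $u$ be a solution in $5\Lambda Q$ with $N_{5\Lambda Q}(u)=1$. Choose cutoffs $\eta\in C_c^\infty(4\Lambda Q)$ and $\zeta\in C_c^\infty(3\Lambda Q)$, with gradients bounded by $C/\ell$, such that $\eta=1$ on $3\Lambda Q$ and $\zeta=1$ on $2\Lambda Q$. Put $U_\tau=e^{-\tau L}(\eta u)$. We claim that
\begin{equation}\label{flat}
N_{\Lambda Q}\big((\ell^2L)^iU_\tau\big)\le C_i,\qquad i\ge1,\quad0<\tau\le3\ell^2 .
\end{equation}
Indeed, let $g$ be supported in $\Lambda Q$ and let $G=(L^*)^{i-1}e^{-\tau L^*}g$. Since $u$ is a solution,
\[
\langle L^iU_\tau,g\rangle=\fa(\eta u,G)=\fa(\eta u,(1-\zeta)G).
\]
Caccioppoli's inequality gives $\|\nabla(\eta u)\|_{2,\omega}\le C\ell^{-1}\omega(Q)^{1/2}$. By \eqref{gaffney},
\[
\|\nabla((1-\zeta)G)\|_{2,\omega}\le C\tau^{\frac12-i}e^{-c\ell^2/\tau}\|g\|_{2,\omega}\le C\ell^{1-2i}\|g\|_{2,\omega}.
\]
This proves \eqref{flat}.

Let $t=\kappa\ell^2$, with a new $\kappa\in(0,1)$. For $0<\sigma<\tau\le3t$, apply \eqref{linear} and \eqref{flat} to $U_\sigma-U_\tau=\int_\sigma^\tau LU_{\tau'}\dd\tau'$. Letting $\sigma\to0$ and using Fatou's lemma, we get $\|u-U_\tau\|_{(\theta),Q}\le C\kappa K_\theta$. As $M_tU_t$ is an average of the $U_\tau$ with $2t\le\tau\le3t$,
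\[
\|u-M_tU_t\|_{(\theta),Q}\le C\kappa K_\theta ,
\]
with $C$ independent of $\kappa$.

Next, let $P$ run over the grid of translates of $Q$. We use \eqref{Mtheta}, the identity $|Q|^{1/p_\theta-1/q_\theta}=\ell^{2\theta\alpha}$, \eqref{compare}, and finally \eqref{block} at $\theta_0$. This gives
\[
\|M_tU_t\|_{(\theta),Q}\le C\kappa^{-\alpha}\sum_P\frac{(W_\theta)_P}{(W_\theta)_Q}\|U_t\|_{(\theta_0),P}\le C_\kappa .
\]
Hence $\|u\|_{(\theta),Q}\le C\kappa K_\theta+C_\kappa$. By the observation after \eqref{cover}, $K_\theta\le C'\kappa K_\theta+C_\kappa'$. Since $K_\theta$ is finite, a small $\kappa$ gives a bound independent of $\theta$. So (b) implies (a), and so does (c).

\medskip
\noindent\textbf{Step 5: the weight $\omega^{1/p}$.}
We first show that, for $1\le\rho<\infty$,
\begin{equation}\label{pplus}
\omega^{1/\rho}\in\cR_\rho(L)\quad\Longleftrightarrow\quad\rho<p_+(L).
\end{equation}
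We have $\|u\|_{\omega^{1/\rho},\rho,Q}\approx(\fint_Q|u|^\rho\dd\omega)^{1/\rho}$. By H\"older's inequality and Lemma \ref{lem:open}, the left side of \eqref{pplus} holds exactly on an interval $[1,\rho_*)$ with $\rho_*>2$. The analogous fact holds for $L^*$. If $2\le\rho<\rho_*$, then $\omega^{1/\rho}\in A_{\rho,\rho}(L)$, so $\rho_*\le p_+(L)$ by Lemma \ref{lem:semigroup}.

Conversely, let $2<\rho<\rho_1<p_+(L)$. By Lemma \ref{lem:open}, $\omega^{1/2}\in A_{p_0,2}(L)$ for some $p_0<2$, so (b) holds for $(W,p,q)=(\omega^{1/2},p_0,2)$. Interpolate this with the uniform bound on $L^{\rho_1}_\omega$. We obtain (b) for $(\omega^{1/\rho},\tilde p,\rho)$ with some $\tilde p<\rho$. Since (b) implies (a), \eqref{pplus} follows.

Let $1<p<\infty$. By \eqref{pplus} and the duality relation $p_-(L)=p_+(L^*)'$, we have $\omega^{1/p}\in A_{p,p}(L)$ if and only if $p_-(L)<p<p_+(L)$. As $A_{p,q}(L)\subset A_{p,p}(L)$, (a) forces $p$ to lie in this range. Conversely, for such $p$, Lemma \ref{lem:semigroup} and \eqref{power} give
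\[
\|L^\alpha e^{-tL}f\|_{L^p_\omega}\le C\int_0^\infty\frac{\tau^{k-\alpha-1}}{(t+\tau)^k}\dd\tau\,\|f\|_{L^p_\omega}=C't^{-\alpha}\|f\|_{L^p_\omega}.
\]
So (d) implies (b), and hence (a). \qed

\begin{rem}
We do not characterize (d) by itself for general $W$, nor for $W=\omega^{1/p}$ with $p\notin(p_-(L),p_+(L))$. At $p=1$, the weak type estimate does not imply (a), even for $\omega=1$ and $L=-\Delta$. Indeed, $W=|x|^{-n/q}$ is not in $L^q_{\rm loc}$. But the kernel of $(-\Delta)^{-\alpha}$ is $c|x-y|^{-n/q}$, and
\[
W(x)|x-y|^{-n/q}\le CW(y)\big(|x|^{-n/q}+|x-y|^{-n/q}\big).
\]
Minkowski's inequality in $L^{q,\infty}$ gives the weak type estimate.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main} (1)}
We have $\omega^{1/p'}\in\cR_{p'}(L^*)$. For $p>1$ this is \eqref{pplus} for $L^*$, and for $p=1$ it is the local boundedness property. By Theorem \ref{thm:char} and Lemma \ref{lem:open}, it remains to show that $\omega^{1/p}\in\cR_q(L)$.

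\medskip
\noindent\textbf{Step 1: choice of exponents.}
Choose $s>s_*$ with $\omega\in RH_s$, and put $d=n/s'\in(d_*,n)$. Fix $d'\in(d_*,d)$. By \eqref{dstar} and continuity,
\begin{equation}\label{max}
2\alpha\le\max\Big(\delta\Big(\frac1p-\frac1r\Big),\ 1+\delta\Big(\frac1p-\frac12\Big)\Big),\qquad d'\le\delta\le2n .
\end{equation}
We claim that there is $\theta\in[0,1]$ such that
\[
\lambda_0:=\frac1p-\frac\theta2-\frac{1-\theta}r\ge0\qquad\text{and}\qquad2\alpha\le\theta+\lambda_0d'.
\]
If $p\le2$, \eqref{max} with $\delta=d'$ says that $\theta=0$ or $\theta=1$ works. Let $p>2$. The two entries of the maximum agree at $\bar d=(\frac12-\frac1r)^{-1}\le2n$. If $d'\ge\bar d$, the first entry is the larger one at $\delta=d'$, and $\theta=0$ works. If $d'<\bar d$, take $\theta=\bar d(\frac1p-\frac1r)\in(0,1)$. Then $\lambda_0=0$, and \eqref{max} with $\delta=\bar d$ gives $2\alpha\le\theta$. The claim follows.

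Replace $2$ in the definition of $\lambda_0$ by the exponent $m>2$ of \eqref{meyers}, and replace $d'$ by $d$. Both inequalities become strict; for $\theta=0$ this uses $p<r$. By continuity, there are $\theta\in(0,1]$ and $r_0\in(2,r)$ with
\begin{equation}\label{exponents}
\lambda:=\frac1p-\frac\theta m-\frac{1-\theta}{r_0}>0,\qquad2\alpha<\theta+\lambda d .
\end{equation}

\medskip
\noindent\textbf{Step 2: summing oscillations.}
Let $u$ be a solution in $3Q$ with $N_{3Q}(u)=1$. Multiplying $\omega$ by a constant, we may assume that $\omega(Q)=|Q|$. Define step functions on $Q$ by
\[
\omega_j=\frac{\omega(P)}{|P|},\qquad u_j=\fint_Pu\dd\omega,\qquad o_j=N_P(u-u_j)\qquad\text{on }P\in\cD_j(Q).
\]
Then $|u_0|\le C$, $|u_{j+1}-u_j|\le Co_j$, and $u_j\to u$ almost everywhere. Since $\omega\in RH_{q/p}$,
\begin{equation}\label{series}
\|\omega^{1/p}u\|_{q,Q}\le C+C\sum_{j\ge0}\|\omega_j^{1/p}o_j\|_{q,Q}.
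\end{equation}
With Jensen's inequality we have the three bounds
\[
\|\omega_j^{1/m}o_j\|_{m,Q}\le C2^{-j},\qquad\|\omega_j^{1/r_0}o_j\|_{r_0,Q}\le C,\qquad\|\omega_j\|_{s,Q}\le C .
\]
The first comes from \eqref{poincare} and \eqref{meyers}, the second from \eqref{pplus} and $r_0<p_+(L)$, and the third from $\omega\in RH_s$. Now
\[
\omega_j^{1/p}o_j=(\omega_j^{1/m}o_j)^\theta(\omega_j^{1/r_0}o_j)^{1-\theta}\omega_j^\lambda .
\]
H\"older's inequality gives $\|\omega_j^{1/p}o_j\|_{q_1,Q}\le C2^{-j\theta}$, where
\[
\frac1{q_1}=\frac\theta m+\frac{1-\theta}{r_0}+\frac\lambda s=\frac1p-\frac{\lambda d}n .
\]
By \eqref{step}, the $j$th term in \eqref{series} is at most $C2^{j((2\alpha-\lambda d)_+-\theta)}$. The series converges by \eqref{exponents}, and so $\omega^{1/p}\in\cR_q(L)$. \qed

\subsection{Extension to weighted Lorentz spaces}\label{sec:lorentz}
Two Lorentz refinements of \eqref{HLS} appear in \cite[Section 3.3]{AB}, one for the measure $\mathrm{d}x$ and one for $\mathrm{d}\omega$. Both extend to complex coefficients, as members of a single family.

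\begin{thm}
Let $1<p<q<\infty$, $W\in A_{p,q}(L)$, $V\in\cW$ and $1\le\rho\le\infty$. Then
\[
\|WV^{-1/q}f\|_{L^{q,\rho}(V\mathrm{d}x)}\le C\|WV^{-1/p}L^\alpha f\|_{L^{p,\rho}(V\mathrm{d}x)},\qquad f\in D(L^\alpha).
\]
In particular, under the assumptions of Theorem \ref{thm:main} (1) with $p>p_-(L)$,
\[
\|\omega^{1/p}f\|_{L^{q,p}}+\|\omega^{1/p-1/q}f\|_{L^{q,p}(\mathrm{d}\omega)}\le C\|L^\alpha f\|_{L^p_\omega}.
\]
\end{thm}

\begin{proof}
Let $\frac1{p_i}=\frac1p+(-1)^i\varepsilon$ and $\frac1{q_i}=\frac1q+(-1)^i\varepsilon$ for $i=0,1$. For small $\varepsilon$, Lemma \ref{lem:open} gives $WV^{(-1)^i\varepsilon}\in A_{p_i,q_i}(L)$. By Theorem \ref{thm:char}, the operators $F\mapsto WV^{-1/q}T_{\delta,R}(W^{-1}V^{1/p}F)$ are uniformly bounded from $L^{p_i}(V\mathrm{d}x)$ to $L^{q_i}(V\mathrm{d}x)$. Apply real interpolation, and pass to the limit as in Step 1 of the proof of that theorem. For the last statement, take $W=\omega^{1/p}$, $\rho=p$, and $V=1$ or $V=\omega$.
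\end{proof}

\subsection{Sharpness of the condition on the weight}
Unbounded solutions of complex scalar equations in dimensions $n\ge3$ were constructed by Frehse \cite{Fr}, and used in \cite{HMM} to limit the range of the semigroup. We need a weighted example of the same homogeneous type, in which $p_+(L)$ is known exactly and the adjoint equation has no singular solution.

\begin{prop}\label{prop:example}
Let $2<d<2n$, $0<\gamma<\frac d2-1$ and $\omega=|x|^{d-n}$. There is a bounded elliptic matrix $A$, smooth outside the origin, such that
\[
u_\gamma(x)=(x_1+ix_2)|x|^{-1-\gamma}
\]
is a solution in every cube, $p_+(L)=d/\gamma$, $p_-(L)=1$, and $L^*$ has the local boundedness property.
\end{prop}

\begin{proof}
Put $\beta=\frac d2-1$. The function $\chi\mapsto-\beta-\chi+\sqrt{\beta^2+\chi^2+n-1}$ is positive at $0$ and tends to $-\beta$ at infinity. Choose $\chi>0$ at which it equals $-\gamma$, and set
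\[
\sigma=4(\beta+\chi)^2,\qquad c=\frac{(n-1)\sigma}{2\beta}-i\chi,\qquad e=\frac x{|x|},\qquad e^\perp=\frac{(-x_2,x_1,0,\dots,0)}{|x|}.
\]
With the bilinear dot product, define
\[
A\xi=\xi+i\sigma\big(\xi-(\xi\cdot e)e\big)+c\,(\xi\cdot e^\perp)e-\bar c\,(\xi\cdot e)e^\perp .
\]
Since $A-I$ is skew-Hermitian, $\Re(A\xi\cdot\bar\xi)=|\xi|^2$.

\medskip
\noindent\textbf{Step 1: separation of variables.}
The space $L^2(S^{n-1})$ has an orthonormal basis of spherical harmonics $Y$ with
\[
-\Delta_{S}Y=\mu_kY,\quad \mu_k=k(k+n-2),\qquad(x_1\partial_2-x_2\partial_1)Y=ijY,\quad j\in\mathbb Z,\ |j|\le k .
\]
The form $\fa$ is diagonal in this basis. Writing $\rho=|x|$, we have
\[
\fa(FY,GY)=\int_0^\infty\Big(F'\bar G'+(1+i\sigma)\mu_k\frac{F\bar G}{\rho^2}+icj\frac{F\bar G'}\rho+i\bar cj\frac{F'\bar G}\rho\Big)\rho^{2\beta+1}\dd\rho
\]
for radial $F$ and $G$. So $\rho^\lambda Y$ solves the equation outside the origin if and only if
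\[
(\lambda+icj)(\lambda+2\beta)-i\bar cj\lambda=(1+i\sigma)\mu_k .
\]
The roots are
\[
\lambda^\pm=-\beta-j\chi\pm\sqrt Z,\qquad Z=\beta^2+j^2\chi^2+\mu_k+i\sigma\big(\mu_k-(n-1)j\big).
\]
As $\Re\sqrt Z\ge\sqrt{\Re Z}>|j|\chi$, we always have $\Re\lambda^-<-\beta$. For $k=0$ we get $\lambda^+=0$, and for $k=j=1$ we get $\lambda^+=-\gamma$. In all other cases $\mu_k-(n-1)j\ge k^2/2$. Then
\[
\Re\sqrt Z\ge\sqrt{|Z|/2}\ge k\sqrt\sigma/2=k(\beta+\chi),
\]
so $\Re\lambda^+\ge0$.

Passing to $A^*$ changes $(\sigma,\chi)$ to $(-\sigma,-\chi)$. The same bounds hold, except that the root $\lambda^+$ for $k=j=1$ is now positive.

The gradient of $\rho^\lambda Y$ is in $L^2_\omega$ near the origin if and only if $\Re\lambda>-\beta$. Thus $u_\gamma$ is locally in $H^1_\omega$ and solves the equation outside the origin. A cutoff at distance $\varepsilon$ from the origin has energy $O(\varepsilon^{d-2})$, which tends to $0$. So $u_\gamma$ is a solution across the origin too.

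\medskip
\noindent\textbf{Step 2: bounds for all solutions.}
Let $u$ solve the equation in a ball centered at $0$. Its coefficient on each $Y$ is a combination of $\rho^{\lambda^+}$ and $\rho^{\lambda^-}$, and finite energy excludes the second. By Parseval's identity, $\rho^\gamma\|u(\rho\,\cdot)\|_{L^2(S^{n-1})}$ is nondecreasing in $\rho$.

Now let $u$ be a solution in $3Q$, $\ell=\ell(Q)$ and $x\in Q\setminus\{0\}$. Since $\omega A$ is homogeneous and smooth outside $0$, interior regularity gives $|u(x)|^2\le C\fint_{B(x,\delta)}|u|^2\dd y$ for $\delta\le\frac12\min(|x|,\ell)$. If $|x|\ge\ell/8$, take $\delta=\ell/16$. If $|x|<\ell/8$, then $B(0,\ell/2)\subset3Q$. In that case take $\delta=|x|/2$, and use the monotonicity to compare with the spheres of radii between $\ell/4$ and $\ell/2$. In both cases
\[
|u(x)|\le C\big(1+\ell/|x|\big)^\gamma N_{3Q}(u).
\]
If $\gamma a<d$, the averages $\fint_Q(1+\ell/|x|)^{\gamma a}\dd\omega$ are bounded uniformly in $Q$. So $p_+(L)\ge d/\gamma$ by \eqref{pplus}. Equality holds because $u_\gamma$ is not locally in $L^{d/\gamma}_\omega$.

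For $L^*$ the same argument works with $0$ in place of $\gamma$. This is the local boundedness property, and \eqref{pplus} gives $p_+(L^*)=\infty$, that is, $p_-(L)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $d_0=2\alpha p=n/(q/p)'$. If $s<q/p$, choose $d\in(n/s',d_0)$ and $\omega=|x|^{d-n}$, and take $A=I$, $\gamma=0$ and $u_\gamma=1$. The local boundedness property holds by \cite{FKS}, so $p_-(L)=1$ and $p_+(L)=\infty$.

If $q/p\le s<s_*$, then $d_0\le n/s'<d_*$. Choose $d>n/s'$ in the set appearing in \eqref{dstar}, and then $\gamma$ with
\[
0<\frac dp-2\alpha<\gamma<\min\Big(\frac dr,\frac d2-1\Big).
\]
Take $\omega$, $L$ and $u_\gamma$ from Proposition \ref{prop:example}. Then $p_+(L)=d/\gamma>r$.

In both cases $\omega\in A_2\cap RH_s$, $\gamma p<d$ and $\omega^{1/p}\in A_{p,p}(L)$. Let $f=\eta u_\gamma$, where $\eta\in C_c^\infty(\R^n)$ equals $1$ near the origin. Then $f\in L^p_\omega\cap D(L)$ and $Lf\in C_c^\infty(\R^n\setminus\{0\})$. Hence $f\in D(L^k)$ and $L^kf\in L^p_\omega$ for all $k$. Lemma \ref{lem:semigroup} gives $\|L^ke^{-\tau L}f\|_{L^p_\omega}\le C\min(1,\tau^{-k})$, so $L^\alpha f\in L^p_\omega$ by \eqref{power}. On the other hand, near the origin $\omega^{1/p}|f|$ is a nonzero homogeneous function of degree
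\[
\frac{d-n}p-\gamma<2\alpha-\frac np=-\frac nq .
\]
So it is not in $L^{q,\infty}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Let $r>q$ with $r\ge\frac{2n}{n-1}$, and put
\[
d_0=2\alpha p,\qquad d_1=\frac{2\alpha}{1/p-1/r}\in[d_0,n),\qquad g(d)=\frac d2-1-\frac dp+2\alpha .
\]
By \eqref{dstar}, $s_*>q/p$ if and only if the affine function $g$ is positive somewhere in $(d_0,d_1)$. We have
\[
g(d_0)=\frac{(n-2)q-np}{2q},\qquad g(n)=\frac{(n-2)q-2n}{2q}.
\]
If $(n-2)q\le n\min(p,2)$, then $g\le0$ on $[d_0,n]$, so $s_*=q/p$. Theorem \ref{thm:main} (1) with $r=p_+(L)$ gives \eqref{HLS}.

Otherwise $n\ge3$, and $g(d_0)>0$ or $g(n)>0$. In the first case $s_*>q/p$ for every finite $r$. In the second case $q>\frac{2n}{n-1}$, and $s_*>q/p$ for $r$ close to $q$, since $d_1\to n$ as $r\downarrow q$. Theorem \ref{thm:main} (2) with $s=q/p$ provides a counterexample.
\end{proof}

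\section{Comparison with related results}\label{sec:comparison}

When $L$ and $L^*$ both have the local boundedness property, as they do for real coefficients, it is enough to test \eqref{Apq} on $u=v=1$. The condition becomes
\[
\|W\|_{q,Q}\,\|\omega/W\|_{p',Q}\le C\fint_Q\omega\dd x .
\]
For $\omega=1$ this is the class $A_{p,q}$ of Muckenhoupt and Wheeden \cite{MW}. For $W=\omega^{1/p}$ it is the condition $\omega\in RH_{q/p}$ of \cite{AB}. So Theorem \ref{thm:char} contains the strong type results of both papers. For real coefficients the kernels are positive, and the theory of potential operators on spaces of homogeneous type \cite{SW} offers another approach. It does not apply to general complex coefficients.

For $\omega=1$ and complex $A$, Auscher and Martell \cite{AM} proved weighted bounds for $L^{-\alpha}$ under Muckenhoupt and reverse H\"older conditions on $W$ expressed through $p_\pm(L)$. Quantitative, two-weight and matrix versions are due to Bui and Zheng \cite{BZ} and to Liu and Wang \cite{LW}. These results give sufficient conditions, and they start from $L^p$-$L^q$ off-diagonal estimates for Lebesgue measure. Theorem \ref{thm:char} assumes no such estimate, and its condition is also necessary.

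For degenerate complex operators, the cases of \eqref{HLS} described in \cite[Section 5]{AB} have $\alpha\le\frac12$. They either take $p=2$, or use the Kato and Riesz transform estimates of \cite{CMR} together with $n\ge3$ and $\omega\in A_p\cap RH_{n/(n-2)}$. Theorem \ref{thm:main} has no such restrictions and does not use the Kato estimate. Baadi \cite{Ba} recently applied the case $p=2$ of \cite{AB} to degenerate parabolic Riesz transforms.

As for the method, comparison with solutions at all scales goes back to Campanato, and its use for $L^p$ estimates to Caffarelli and Peral \cite{CP} and Shen \cite{Sh05}. Elliptic regularity was linked to heat kernel bounds in \cite{A96}, and reverse H\"older inequalities for resolvent equations were used for complex operators in \cite{EHRT}. The closest model for Theorem \ref{thm:char} is Shen's characterization \cite{Sh20} of weighted $W^{1,2}$ estimates for a given $A_1$ weight.

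\end{document}
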